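\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ud}{\overline{\rho}}

\begin{document}

\title{A short proof of the nonresonance criterion\\ for Benford's Law in linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
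\maketitle

\begin{abstract}
Berger and Eshun showed that all sequences $(x^\top A^n y)$ generated by a real
matrix $A$ are Benford or terminating precisely when the spectrum of $A$ is
nonresonant, and deduced the analogous criterion for linear difference
equations. Both results are given a short, self-contained proof. Sufficiency
follows from polynomial approximation and a gap argument, necessity from
averaging over a sinusoid with Gaussian coefficients. The proof needs no special
functions, no equidistribution on higher-dimensional tori, and no form of the
Skolem--Mahler--Lech Theorem.
\end{abstract}

{\small
\noindent{\bf Keywords.} Benford sequence, nonresonant set, Weyl's criterion, Gaussian smoothing.

\noindent{\bf MSC2020.} 11K06, 11B37, 37A44, 39A06.}

\section{Introduction}

In many sequences of dynamical origin, the leading decimal digit equals
$\ell\in\{1,\ldots,9\}$ with asymptotic frequency $\log_{10}(1+\ell^{-1})$.
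This is the most familiar instance of {\em Benford's Law\/} (BL), which goes
back to Newcomb \cite{New} and Benford \cite{Ben}; see \cite{BH} for a general
account. The powers of $2$ and the Fibonacci numbers are classical examples.
Both solve an equation of the form
\begin{equation}\label{rec}
x_n=a_1x_{n-1}+\ldots+a_dx_{n-d}\,,\quad\forall n>d\,,
\end{equation}
with real coefficients and $a_d\ne0$. It is natural to ask for which
coefficients {\em all\/} non-zero solutions of (\ref{rec}) obey BL. The same
question arises for the sequences $(x^\top A^ny)$, where $A\in\R^{d\times d}$
is given and $x,y$ range over $\R^d$.

Sufficient conditions were found in \cite{B05,KNRS,NS,Sch}, among others. The
complete answer is due to Berger and Eshun \cite[Thms.~3.4 and 3.16]{BE}: what
matters is whether the characteristic roots form a {\em nonresonant\/} set.
Their proof is long. For sufficiency it selects a rational basis for the
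arguments of the roots, passes to arithmetic progressions, and applies
equidistribution on a torus. For necessity it invokes the
Skolem--Mahler--Lech Theorem and, above all, shows that a certain map from
$\T^d$ to $\T$ does not always carry Haar measure to Haar measure
\cite[Thm.~A.4]{BE}. That step takes up most of an appendix. It involves
Gamma-function evaluations, the analytic continuation of a ${}_3F_2$ series,
and real-analytic functions of several variables, and the authors note that
they know of no simple argument. No essentially different proof seems to have
appeared since. The continuous-time theory in \cite{B15}, for instance, takes
both the theorem and the result of the appendix as inputs.

The present article proves the criterion in full (Theorems \ref{main} and
\ref{mainrec}). Beyond linear algebra and basic analysis, it uses only Weyl's
criterion and the Weierstrass Approximation Theorem. To see the idea, consider
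$x_n=r^ny_n$, where $r>0$ and $y_n$ is a real linear combination of sinusoids,
that is, a combination of powers $\zeta^n$ with $|\zeta|=1$. By Weyl's
criterion, BL amounts to $r^{\imath\tau n}|y_n|^{\imath\tau}$ having mean zero
for certain $\tau\ne0$. If $|y_n|^{\imath\tau}$ is replaced by a power $y_n^m$,
the mean is trivial to compute: only products with
\begin{equation}\label{rel}
r^{\imath\tau}\zeta_1\cdots\zeta_m=1
\end{equation}
contribute, and such a relation is a resonance. It therefore suffices to pass
from $s^m$ to $|s|^{\imath\tau}$ and back. Polynomial approximation does the
former, once $y_n$ is known to be rarely small. For the latter, add to $y_n$ a
sinusoid with Gaussian coefficients. Taking expectations turns
$|s|^{\imath\tau}$ into an entire function which is bounded and non-constant on
$\R$, and whose Taylor series consequently contains arbitrarily high powers of
$s$.

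Section \ref{sec2} collects the definitions and three short lemmas. The
criterion is proved in Section \ref{sec3}, and Remark \ref{credit} there
records the origin of the ideas involved. Section \ref{sec4} contains an
example and two by-products of the method.

\section{Definitions and tools}\label{sec2}

Let $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\mS=\{z\in\C:|z|=1\}$, and take
$\arg z\in(-\pi,\pi]$. A set $\cZ\subset\C$ is {\em symmetric\/} if it is
invariant under complex conjugation. The {\em mean\/} of a complex sequence
$(w_n)$, if it exists, and the {\em upper density\/} of a set $\cN\subset\N$ are
$$
M(w_n)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nw_n\,,\qquad
\ud(\cN)=\limsup_{N\to\infty}\frac{\#\{n\le N:n\in\cN\}}{N}\,.
$$
An integer base $b\ge2$ is fixed throughout. The {\em significand\/} $S_b(x)$ of
a real number $x\ne0$ is the only element of $[1,b)$ of the form $b^k|x|$ with
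$k\in\Z$, and $S_b(0):=0$.

\begin{defn}\label{defB}
A real sequence $(x_n)$ is {\em $b$-Benford\/} if, for each $s\in[1,b)$,
$$
\lim_{N\to\infty}\frac{\#\{n\le N:S_b(x_n)\le s\}}{N}=\log_bs\,.
$$
\end{defn}

Put $T_b=\{2\pi k/\ln b:k\in\Z\setminus\{0\}\}$, and for $\tau\in\R$ define
$g_\tau:\R\to\C$ by
$$
g_\tau(s)=|s|^{\imath\tau}\ \mbox{ if }s\ne0\,,\qquad g_\tau(0)=0\,.
$$
The function $g_\tau$ is even, $|g_\tau|\le1$, and
$g_\tau(st)=g_\tau(s)g_\tau(t)$ for all $s,t\in\R$. The standard link between BL
and uniform distribution \cite[Thm.~1]{Dia} will be used in the following form.

\begin{prop}\label{weyl}
A real sequence $(x_n)$ is $b$-Benford if and only if $\ud\{n:x_n=0\}=0$ and
$M\bigl(g_\tau(x_n)\bigr)=0$ for all $\tau\in T_b$.
\end{prop}

\begin{proof}
The zeros of a $b$-Benford sequence have density zero, as the choice $s=1$
shows. Changing a sequence on a set of density zero affects neither side of the
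equivalence, so assume that $x_n\ne0$ for all $n$. Then $\log_bS_b(x_n)$ is the
fractional part of $\log_b|x_n|$, and Definition \ref{defB} says that
$(\log_b|x_n|)$ is uniformly distributed modulo one. By Weyl's criterion
\cite[Thm.~I.2.1]{KN}, this holds if and only if
$M(e^{2\pi\imath k\log_b|x_n|})=0$ for all $k\in\Z\setminus\{0\}$.
\end{proof}

All means computed below reduce to the following one.

\begin{lem}\label{geom}
If $z\in\mS\setminus\{1\}$ and $\alpha\in\R$, then $M(z^nn^{\imath\alpha})=0$.
\end{lem}

\begin{proof}
Summation by parts gives
$$
(1-z)\sum_{n=1}^Nz^nn^{\imath\alpha}=z-z^{N+1}N^{\imath\alpha}
+\sum_{n=2}^Nz^n\bigl(n^{\imath\alpha}-(n-1)^{\imath\alpha}\bigr)\,.
$$
The right-hand side is $o(N)$ because $n^{\imath\alpha}-(n-1)^{\imath\alpha}\to0$.
\end{proof}

Each of the next two lemmas deals with the discontinuity of $g_\tau$ at $0$. The
first shows that the sequences of interest rarely come near this point. Call
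$\cU\subset\mS$ {\em nondegenerate\/} if $\zeta^q\ne\zeta_0^q$ for any two
different $\zeta,\zeta_0\in\cU$ and all $q\in\N$.

\begin{lem}\label{small}
Let $\cU\subset\mS$ be finite, non-empty and nondegenerate, and let
$y_n=\sum_{\zeta\in\cU}c_\zeta\zeta^n+o(1)$ with all
$c_\zeta\in\C\setminus\{0\}$. Then
\begin{equation}\label{rare}
\lim\nolimits_{\delta\downarrow0}\ud\{n:|y_n|<\delta\}=0\,.
\end{equation}
\end{lem}

\begin{proof}
Use induction on $\#\cU$. If $\#\cU=1$, then $|y_n|$ has a positive limit, and
(\ref{rare}) is clear. Otherwise fix $\zeta_0\in\cU$. For every $q\in\N$, the
induction hypothesis applies to
$$
y^{(q)}_n:=y_{n+q}-\zeta_0^qy_n
=\sum\nolimits_{\zeta\in\cU\setminus\{\zeta_0\}}c_\zeta(\zeta^q-\zeta_0^q)\zeta^n+o(1)\,.
$$
Let $Q\in\N$ and $\cN=\{n:|y_n|<\delta\}$. If $n\in\cN$ is such that
$n+q\in\cN$ for some $q\in\{1,\ldots,Q\}$, then $|y_n^{(q)}|<2\delta$. The
remaining elements of $\cN$ are more than $Q$ apart from one another. Hence
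$$
\ud(\cN)\le\frac1Q+\sum_{q=1}^Q\ud\bigl\{n:|y_n^{(q)}|<2\delta\bigr\}\,.
$$
Let first $\delta\downarrow0$ and then $Q\to\infty$.
\end{proof}

The second lemma removes the discontinuity by smoothing.

\begin{lem}\label{gauss}
Let $\tau\in\R\setminus\{0\}$, and let $\xi$ be a standard normal random
variable. Then $h(t):=\E\,g_\tau(t+\xi)$ is the sum of a power series
$\sum_{m\ge0}h_mt^m$ that converges absolutely for all $t\in\R$, and $h_m\ne0$
for infinitely many even $m$.
\end{lem}

\begin{proof}
Since $g_\tau$ is bounded and even,
$$
h(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}}\int_\R g_\tau(s)\,e^{st-s^2/2}\,{\rm d}s
$$
extends to an even entire function. It remains to show that $h$ is not a
polynomial. If it were, it would be constant, because $|h|\le1$ on $\R$. But
$h(t)=t^{\imath\tau}\,\E\,g_\tau(1+\xi/t)$ for $t>0$. As $t\to+\infty$, the
expectation tends to $1$ by dominated convergence, whereas $t^{\imath\tau}$ has
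no limit. So $h$ is not constant.
\end{proof}

\section{The nonresonance criterion}\label{sec3}

For $\cZ\subset\C$ and $r>0$, let $\cU_r=\{\zeta\in\mS:r\zeta\in\cZ\}$. In this
notation, \cite[Def.~3.1]{BE} reads as follows.

\begin{defn}\label{defN}
A set $\cZ\subset\C$ is {\em $b$-nonresonant\/} if, whenever $r>0$ and
$\cU_r\ne\varnothing$, the set
$\Delta_r=\{1+\frac1{2\pi}(\arg\zeta-\arg\zeta'):\zeta,\zeta'\in\cU_r\}$
satisfies
$$
\mbox{(a)}\enspace\Delta_r\cap\Q=\{1\}\qquad\mbox{and}\qquad
\mbox{(b)}\enspace\log_br\notin\operatorname{span}_\Q\Delta_r\,.
$$
If not, $\cZ$ is {\em $b$-resonant}.
\end{defn}

Plainly, (a) says that $\cU_r$ is nondegenerate. For symmetric $\cZ$,
condition (b) says that
\begin{equation}\label{mult}
r^{\imath\tau}\zeta_1\cdots\zeta_m\ne1\,,\quad
\forall\tau\in T_b\,,\ m\in\N_0\,,\ \zeta_1,\ldots,\zeta_m\in\cU_r\,,
\end{equation}
with repetitions among the $\zeta_j$ allowed. Indeed, $1\in\Delta_r$ and
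$\arg\zeta-\arg\overline\zeta\in2\arg\zeta+2\pi\Z$, so $\Delta_r$ has the same
rational span as $\{1\}\cup\{\frac1{2\pi}\arg\zeta:\zeta\in\cU_r\}$. After
clearing denominators, therefore, (b) fails if and only if
$k\log_br+\frac1{2\pi}\sum_\zeta k_\zeta\arg\zeta\in\Z$ for some integers
$k\ne0$ and $k_\zeta$. This means $r^{\imath\tau}\prod_\zeta\zeta^{k_\zeta}=1$
with $\tau=2\pi k/\ln b$. Negative exponents can be avoided since
$\zeta^{-1}=\overline\zeta\in\cU_r$.

Denote the set of eigenvalues of $A\in\R^{d\times d}$ by $\sigma(A)$, and call
$(x^\top A^ny)$ {\em terminating\/} if it vanishes for all $n\ge d$. The
following is \cite[Thm.~3.4]{BE}.

\begin{theorem}\label{main}
For every $A\in\R^{d\times d}$ and every integer $b\ge2$, these two statements
are equivalent:
\begin{enumerate}
\item Each sequence $(x^\top A^ny)$ with $x,y\in\R^d$ is $b$-Benford or terminating;
\item $\sigma(A)$ is $b$-nonresonant.
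\end{enumerate}
\end{theorem}

The two implications rest on one lemma each. In both lemmas, $\cZ$ is a finite
symmetric subset of $\C\setminus\{0\}$.

\begin{lem}\label{suff}
Let $\cZ$ be $b$-nonresonant, and let $(x_n)$ be a real sequence such that
\begin{equation}\label{exppoly}
x_n=\sum\nolimits_{\lambda\in\cZ}P_\lambda(n)\lambda^n
\end{equation}
for all large $n$, where the $P_\lambda$ are complex polynomials, not all zero.
Then $(x_n)$ is $b$-Benford.
\end{lem}

\begin{proof}
Let $r$ be the largest $|\lambda|$ with $P_\lambda\ne0$, and $k$ the largest
degree of a non-zero $P_\lambda$ with $|\lambda|=r$. The real sequence
$y_n:=x_n/(r^nn^k)$ then satisfies
$$
y_n=\sum\nolimits_{\zeta\in\cU}c_\zeta\zeta^n+o(1)\,,
$$
where $\varnothing\ne\cU\subset\cU_r$ and all $c_\zeta\ne0$. Thus $(y_n)$ is
bounded, and (\ref{rare}) holds by (a) and Lemma \ref{small}. In particular,
$\ud\{n:x_n=0\}=0$.

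Fix $\tau\in T_b$ and put $w_n=r^{\imath\tau n}n^{\imath\tau k}$, so that
$|w_n|=1$ and $g_\tau(x_n)=w_ng_\tau(y_n)$. For each $m\in\N_0$, the sequence
$w_ny_n^m$ differs by $o(1)$ from a linear combination of the sequences
$(r^{\imath\tau}\zeta_1\cdots\zeta_m)^nn^{\imath\tau k}$ with $\zeta_j\in\cU$.
Hence $M(w_ny_n^m)=0$, by (\ref{mult}) and Lemma \ref{geom}. As $(y_n)$ is
bounded, the Weierstrass Approximation Theorem yields
$M\bigl(w_n\varphi(y_n)\bigr)=0$ for every continuous $\varphi:\R\to\C$.

Take $\varphi(s)=\min\{1,|s|/\delta\}\,g_\tau(s)$ with $\delta>0$. Then
$|g_\tau-\varphi|$ is at most $1$ and vanishes outside $(-\delta,\delta)$, so
$$
\limsup_{N\to\infty}\left|\frac1N\sum_{n=1}^Ng_\tau(x_n)\right|
\le\ud\{n:|y_n|<\delta\}\,.
$$
Letting $\delta\downarrow0$ gives $M\bigl(g_\tau(x_n)\bigr)=0$, and Proposition
\ref{weyl} applies.
\end{proof}

\begin{lem}\label{nec}
Let $\cZ$ be $b$-resonant. Then there are $c_\lambda\in\C$ for which
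\begin{equation}\label{test}
x_n=\Re\sum\nolimits_{\lambda\in\cZ}c_\lambda\lambda^n
\end{equation}
is neither $b$-Benford nor eventually zero.
\end{lem}

\begin{proof}
Choose $r>0$ with $\cU_r\ne\varnothing$ for which (a) or (b) fails. If (a)
fails, then $\lambda^q=\mu^q$ for two different $\lambda,\mu\in\cZ$ and some
$q\in\N$. The sequence $\lambda^n-\mu^n$ is zero for $n\in q\N$ and non-zero for
$n\in q\N+1$. Its real or its imaginary part is therefore not eventually zero,
yet vanishes on a set of positive density. By Proposition \ref{weyl}, this part
is as required.

Now let (b) fail, so that $r^{\imath\tau_0}\zeta_1\cdots\zeta_\ell=1$ for some
$\tau_0\in T_b$ and $\zeta_1,\ldots,\zeta_\ell\in\cU_r$. Put
$\tau=2\tau_0\in T_b$, $\omega=r^{\imath\tau}$ and
$u_n=\sum_{\zeta\in\cU_r}\zeta^n$, and note that $u_n$ is real. Expanding
$u_n^m$ and applying Lemma \ref{geom} with $\alpha=0$ gives, for every
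$m\in\N_0$,
\begin{equation}\label{count}
M(\omega^nu_n^m)=\nu_m:=
\#\bigl\{(z_1,\ldots,z_m)\in\cU_r\times\ldots\times\cU_r:\omega z_1\cdots z_m=1\bigr\}\,.
\end{equation}
Fix any $e^{\imath\theta}\in\cU_r$. Since
$\omega\,\zeta_1^2\cdots\zeta_\ell^2\,(e^{\imath\theta}e^{-\imath\theta})^j=1$
for all $j\in\N_0$,
\begin{equation}\label{pos}
\nu_m>0\quad\mbox{for every even }m\ge2\ell\,.
\end{equation}

For all real $\xi_1,\xi_2,t$, the sequence
$$
x_n=r^n(\xi_1\cos n\theta+\xi_2\sin n\theta+tu_n)
$$
has the form (\ref{test}). Suppose each of these sequences were $b$-Benford or
eventually zero. In either case $M\bigl(g_\tau(x_n)\bigr)=0$, that is,
$$
\frac1N\sum_{n=1}^N\omega^ng_\tau(\xi_1\cos n\theta+\xi_2\sin n\theta+tu_n)
\;\stackrel{N\to\infty}{\longrightarrow}\;0\,,\quad\forall\xi_1,\xi_2,t\in\R\,.
$$
Let $\xi_1,\xi_2$ be independent standard normal variables, and take
expectations. For every $n$, the variable $\xi_1\cos n\theta+\xi_2\sin n\theta$
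is again standard normal. By dominated convergence, and with $h$ as in Lemma
\ref{gauss}, it follows that
$$
0=M\bigl(\omega^nh(tu_n)\bigr)=\sum_{m=0}^\infty h_mt^mM(\omega^nu_n^m)
=\sum_{m=0}^\infty h_m\nu_mt^m\,,\quad\forall t\in\R\,.
$$
Here mean and sum may be interchanged because $(u_n)$ is bounded, so that the
series for $h(tu_n)$ converges uniformly in $n$. Thus $h_m\nu_m=0$ for all $m$.
By (\ref{pos}), $h_m=0$ for all large even $m$, which contradicts Lemma
\ref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\cZ=\sigma(A)\setminus\{0\}$ is finite and symmetric, and it is
$b$-nonresonant exactly when $\sigma(A)$ is.

Assume (ii). By the Jordan Normal Form Theorem, $x^\top A^ny$ has the form
(\ref{exppoly}) for $n\ge d$. If all $P_\lambda$ vanish, the sequence is
terminating. Otherwise it is $b$-Benford by Lemma \ref{suff}.

Assume that (ii) fails, and take $c_\lambda$ from Lemma \ref{nec}. For each
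$\lambda\in\cZ$ choose an eigenvector $v_\lambda\in\C^d$, in such a way that
$v_{\overline\lambda}=\overline{v_\lambda}$. Then $y=\sum_\lambda v_\lambda$ is
real. Since the $v_\lambda$ are linearly independent, some $w\in\C^d$ satisfies
$w^\top v_\lambda=c_\lambda$ for all $\lambda$. With $x=\Re w$,
$$
x^\top A^ny=\Re(w^\top A^ny)=\Re\sum\nolimits_{\lambda\in\cZ}c_\lambda\lambda^n\,,
$$
and so (i) fails.
\end{proof}

The same two lemmas give the criterion for difference equations,
\cite[Thm.~3.16]{BE}.

\begin{theorem}\label{mainrec}
For all $a_1,\ldots,a_d\in\R$ with $a_d\ne0$ and every integer $b\ge2$, these
two statements are equivalent:
\begin{enumerate}
\item All real solutions of {\rm(\ref{rec})} with $(x_1,\ldots,x_d)\ne0$ are $b$-Benford;
\item $\cZ=\{z\in\C:z^d=a_1z^{d-1}+\ldots+a_{d-1}z+a_d\}$ is $b$-nonresonant.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cZ$ is finite and symmetric, and $0\notin\cZ$. Every solution of
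(\ref{rec}) has the form (\ref{exppoly}) for all $n\in\N$, so Lemma \ref{suff}
gives (ii)$\Rightarrow$(i). Every sequence (\ref{test}) solves (\ref{rec}), so
Lemma \ref{nec} gives (i)$\Rightarrow$(ii).
\end{proof}

\begin{rem}\label{credit}
The extraction of the dominant term in Lemma \ref{suff}, the use of periodic
zeros when (a) fails, and the construction of $x,y$ from eigenvectors all follow
\cite{BE}. The estimate (\ref{rare}) is essentially known: Bell and Gerhold
\cite[Sec.~2]{BG} obtain it from the Kronecker--Weyl Theorem and the fact that
real-analytic zero sets are null, and a similar step occurs in \cite{BE}. The
induction used here instead is modelled on the gap argument with which Bell,
Ghioca and Tucker \cite[Lem.~2.1 and Prop.~3.1]{BGT} study exact return times to
closed sets. The random sinusoid in Lemma \ref{nec} is the textbook example of a
stationary Gaussian sequence. Smoothing a non-polynomial function and then
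recovering monomials from its dilates is a device from approximation theory; see
Leshno, Lin, Pinkus and Schocken \cite{LLPS}. What appears to be new is that the
smoothing can be carried out within the space of solutions, which reduces
necessity to the count (\ref{count}).
\end{rem}

\section{An example and concluding remarks}\label{sec4}

Nothing in this section is needed for the proofs above. The following example
shows why the sequence $(u_n)$ in Lemma \ref{nec} involves all roots of a given
modulus at once.

\begin{example}
Let $b=10$, $r=10^{\sqrt2+\sqrt3}$, $\zeta_1=e^{2\pi\imath\sqrt2}$ and
$\zeta_2=e^{2\pi\imath\sqrt3}$. Consider the fourth-order equation (\ref{rec})
with roots $r\zeta_1^{\pm1},r\zeta_2^{\pm1}$. Since $1,\sqrt2,\sqrt3$ are
$\Q$-independent, each of the two conjugate pairs is $10$-nonresonant. By Lemma
\ref{suff}, every non-zero solution involving only one pair is $10$-Benford.
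However, $r^{\imath\tau_0}\overline{\zeta_1}\,\overline{\zeta_2}=1$ for
$\tau_0=2\pi/\ln10$, and correspondingly $\nu_4=\binom42=6$ in (\ref{count}).
Some non-zero solution thus violates BL, and it necessarily involves both pairs.
\end{example}

The argument for Lemma \ref{nec} also yields a brief proof of
\cite[Thm.~A.4]{BE}, the main result of the appendix to that paper. Let
$\T^d=\R^d/\Z^d$ and $\T=\T^1$.

\begin{prop}
Given $p\in\Z^d$ and $\beta\in\R\setminus\{0\}$, there is
$u\in\R^d\setminus\{0\}$ for which the almost everywhere defined map
$$
\T^d\to\T\,,\qquad t\mapsto p^\top t+\beta\ln\Bigl|\sum\nolimits_{j=1}^du_j\cos2\pi t_j\Bigr|\pmod 1\,,
$$
does not carry Haar measure to Haar measure.
\end{prop}

\begin{proof}
Suppose otherwise, and let $\tau=4\pi\beta$. The second Fourier coefficient of
each image measure is then zero, so
$$
\int_{\T^d}e^{4\pi\imath p^\top t}g_\tau\bigl(f(t)\bigr)\,{\rm d}t=0
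$$
for all $f(t)=\sum_ju_j\cos2\pi t_j$, the case $u=0$ being trivial. Translating
$f$ in the variable $t_1$ only multiplies the integral by a constant. Hence the
integral also vanishes for
$$
f(t)=\xi_1\cos2\pi t_1+\xi_2\sin2\pi t_1+sv(t)\,,\qquad
v(t)=\sum\nolimits_{j=1}^d\cos2\pi t_j\,,
$$
with arbitrary real $\xi_1,\xi_2,s$. Take Gaussian expectations in
$\xi_1,\xi_2$ and expand in powers of $s$ to obtain
$h_m\int_{\T^d}e^{4\pi\imath p^\top t}v(t)^m\,{\rm d}t=0$ for all $m$. Writing
the cosines as sums of exponentials shows that this last integral is positive
for every even $m\ge2\sum_j|p_j|$. This contradicts Lemma \ref{gauss}.
\end{proof}

\begin{rem}
(i) Lemma \ref{suff} extends to sequences $(x_n)$ in $\R^d$, with vector-valued
$P_\lambda$ and the conclusion that $(\|x_n\|)$ is $b$-Benford for any norm
$\|\cdot\|$. Indeed, the proof of Lemma \ref{small} is unchanged for
$c_\zeta\in\C^d\setminus\{0\}$. One then replaces $y_n^m$ by monomials in the
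coordinates of $y_n$, and approximates $\varphi(\|\cdot\|)$ by polynomials in
$d$ variables. Applied to the subsequences $(A^{nN+j}x)$ with $0\le j<N$, this
recovers \cite[Thm.~3.10]{BE}: if $\sigma(A^N)$ is $b$-nonresonant for some
$N\in\N$, then $(\|A^nx\|)$ is $b$-Benford unless $A^dx=0$.

(ii) When (b) fails, Lemma \ref{nec} locates a non-Benford sequence within an
explicit three-parameter family, but it does not single out the parameters. In
particular, it does not decide the conjecture in \cite[Sec.~4]{BE} on when
almost all solutions violate BL.
\end{rem}

\end{document}
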